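\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*)}

\title{Minimum-Energy Speed Scaling in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study a processor whose speed can be set freely and whose power draw is a convex function of that speed.
It has to finish $n$ preemptible jobs, each within its own time window, using as little energy as possible.
Yao, Demers, and Shenker solved this problem in polynomial time in 1995, and the best proved bound has since been lowered to $O(n^2)$.
We give a deterministic combinatorial algorithm that needs $O(n\log n)$ time and linear space.
This is optimal for algebraic computation trees.
\end{abstract}

\section{Introduction}

Algorithmic work on speed scaling starts from one scheduling problem, posed by Yao, Demers, and Shenker~\cite{YDS}.
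Its optimal solution, the \emph{YDS schedule}, is the benchmark for online algorithms and a subroutine for richer offline models.
The schedule is easy to describe: find the interval with the highest ratio of enclosed work to length, run the enclosed jobs at that speed, delete the interval, and repeat.
How fast it can be computed has remained open.
There can be $n$ rounds, and each deletion changes the ratios of the intervals that overlap the deleted one.

\paragraph{Problem \& Model in a Nutshell}
We use the original model:
\begin{enumerate}
\item The processor may run at any speed $s\ge0$. It then draws power $P(s)$, where $P$ is convex and nondecreasing.
\item Each job has a release time, a deadline, and an amount of work. These are arbitrary real numbers.
\item Jobs may be interrupted and resumed at no cost.
\end{enumerate}
The task is to meet all deadlines with the least energy.
We count arithmetic operations, comparisons, and memory accesses.

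\paragraph{Results in a Nutshell}
We determine the complexity of this problem up to a constant factor.

\begin{theorem}\label{thm:main}
A deterministic algorithm computes, in $O(n\log n)$ time and $O(n)$ space, a schedule that minimizes the energy for every convex nondecreasing power function.
Every algebraic computation tree that computes the minimum energy for $P(s)=s^2$ has depth $\Omega(n\log n)$.
\end{theorem}

The algorithm is homotopic, and in outline it resembles that of Barcelo, Kling, Nugent, and Pruhs~\cite{BKNP}, who minimize the recharge rate of a solar cell.
They describe optimality by a few structural conditions, start from a schedule that misses only one of them, and lower a single parameter until that one holds too.
Along the way they cut the time line into pieces and keep each piece energy optimal.
We treat the energy problem itself, which they use as a black box.
We cut the time line, solve both sides, and insert the jobs that cross the cut by lowering a speed level.
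Following the events of this process in order would be too slow, so we locate them in bulk.
Joining two sides with $N$ elementary time slots and $c$ crossing jobs then takes $O(N+(1+c)\log n)$ time.
Each job is a crossing job at most once, which gives the total bound.

\paragraph{Context \& Related Results}
A direct implementation of~\cite{YDS} takes $O(n^3)$ time.
That paper also mentions a bound of $O(n\log^2n)$ without giving details.
This figure is still quoted, for instance in~\cite{BKNP}, but Li and Yao~\cite{LY} report that the claim was withdrawn.
Li, Yao, and Yao~\cite{LYY06} proved $O(n^2\log n)$.
Li, Yao, and Yuan~\cite{LYY17} and Shioura, Shakhlevich, and Strusevich~\cite{SSS} reached $O(n^2)$, which is the best bound we know of.
These algorithms split the jobs at a trial speed, and the split can be very uneven.
Faster algorithms are known for a given list of discrete speeds~\cite{LY,LYY17}, for agreeable deadlines~\cite{GNW}, and for nested windows~\cite{LLY}.
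Earlier homotopic algorithms for speed scaling include~\cite{PUW,ABC}.

Several of our tools are standard.
The description of the optimum by level sets is an instance of Fujishige's theory~\cite{Fuj}, and Lemma~\ref{lem:mono} is a case of Topkis's monotonicity results~\cite{Top}.
Splitting a monotone parametric problem at a trial value is familiar from parametric flows~\cite{GGT,Hoc}.
Our trial values are chosen in the style of selection in sorted arrays and matrices~\cite{JM,FJ}.
Testing one speed by set union follows~\cite{GT,LYY17}.
Dynamic programming over piecewise affine functions, and the contraction of short pieces of a chain, appear in work on isotonic regression and total variation~\cite{Rot,KPR}.
Our contribution is the rule for joining the two sides and its evaluation within the bound above.

\paragraph{Outline}
Section~\ref{sec:overview} explains the approach informally.
Sections~\ref{sec:opt} and~\ref{sec:notation} give the optimality conditions and the notation, and Section~\ref{sec:alg} states the algorithm.
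All proofs are in the appendix.

\section{Approach \& Overview}\label{sec:overview}

\paragraph{Optimality Conditions}
Release times and deadlines divide time into \emph{slots}.
It suffices to choose one speed per slot.
Such a \emph{profile} is optimal if it has two properties (Theorem~\ref{thm:opt}):
\begin{enumerate}
\item \emph{Feasibility:} Every set of slots has enough capacity for the jobs it encloses.
\item \emph{Tightness:} For each $s$, the slots of speed at least $s$ have no spare capacity.
\end{enumerate}
Suppose we cut the time line, ignore the jobs that cross the cut, and solve both sides.
The resulting profile $\sigma^0$ has no spare capacity, but it can be infeasible on intervals around the cut.
To repair it, imagine raising all speeds in such an interval to at least $s$.
Call the enclosed work minus the resulting capacity the \emph{excess} of the interval.
As we lower $s$, the interval of largest excess grows.
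The level at which a slot joins it is the slot's \emph{threshold}.
The optimal speed of each slot turns out to be the maximum of its old speed and its threshold.

\paragraph{A Simple Example}
Four unit slots cover $[0,4]$, and we cut at time $2$.
Job~1 has window $[0,2]$ and work $2$.
Job~2 has window $[3,4]$ and work $5$.
Job~3 has window $[1,4]$ and work $5$, so it crosses the cut.
The two sides give $\sigma^0=(1,1,0,5)$.

For $1\le s\le5$, the interval $[1,4]$ has excess $5-2s$, and $[0,4]$ has excess $7-3s$.
The first overtakes the empty interval at $s=5/2$, and the second overtakes the first at $s=2$.
The thresholds are $(2,\frac52,\frac52,\frac52)$, and the optimal profile is $(2,\frac52,\frac52,5)$.
Job~1 has been pushed out of the second slot, although we never moved any work explicitly.

\paragraph{Algorithmic Intuition}
An interval around the cut is a pair $(a,b)$ that counts its slots on the left and on the right.
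So the homotopy traces a monotone path through a grid.
One point of this path can be found in linear time.
It divides the range of levels, the slots, and the crossing jobs into two independent parts.
The difficulty is to choose the levels so that this recursion is shallow.

\paragraph{Events in Logarithmic Depth}
We use levels at which a simpler event occurs, and we treat the two kinds of events in a fixed order:
\begin{itemize}
\item \emph{Breakpoints:} The contribution of a slot to the excess changes its slope.
\item \emph{Row Events:} For a fixed left end $a$, the best right end $b$ changes.
\end{itemize}
There can be quadratically many row events.
However, they are monotone in $a$, so a sample of linear size contains an approximate median.
After $O(\log n)$ splits a range contains no events, and a convex hull computation finishes it.

This already gives $O(n\log^2n)$ time in total.
To remove the second logarithm, we first contract groups of up to about $\log n$ consecutive slots that the crossing jobs do not distinguish.

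\section{Structural Optimality via Level Sets}\label{sec:opt}

\subsection{Model}

There are $n\ge2$ jobs.
Job $j$ has work $p_j>0$ and window $[r_j,d_j]$ with $r_j<d_j$.
The release times and deadlines divide the horizon $[\min_jr_j,\max_jd_j]$ into at most $2n-1$ slots.
Slot $e$ has length $\ell_e>0$.
A \emph{run} is a set of consecutive slots, and we regard each window as a run.

A \emph{profile} on a run $V$ assigns a speed $\sigma_e\ge0$ to each $e\in V$.
Its energy is $\sum_e\ell_eP(\sigma_e)$.
For $U\subseteq V$ and a set $J$ of jobs with windows in $V$, put
\[
\sigma(U)=\sum_{e\in U}\ell_e\sigma_e,\qquad
W_J(U)=\sum_{j\in J:\ \text{window of }j\,\subseteq\,U}p_j .
\]
The profile is \emph{feasible for $J$} if $\sigma(U)\ge W_J(U)$ for all $U\subseteq V$.
It suffices to check runs, since both sides are additive over the maximal runs of $U$.

Averaging the speed of any valid schedule over each slot gives a feasible profile.
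By Jensen's inequality, this does not increase the energy.
Conversely, earliest deadline first (EDF) meets all deadlines whenever every interval has enough capacity for the jobs it encloses~\cite{Horn}.
(For varying speeds, measure time by accumulated capacity.)
With a heap, EDF turns a feasible profile into a schedule in $O(n\log n)$ time.
Hence we only need a feasible profile of least energy.

Our machine adds, subtracts, multiplies, divides, and compares real numbers at unit cost.
It also has integer words of $O(\log n)$ bits, which serve as array indices.
It never rounds a real number and never evaluates $P$.

\subsection{Structural Conditions}

\begin{definition}[Certified Profile]\label{def:cert}
A profile $\sigma$ on $V$ is \emph{certified for $J$} if
\begin{enumerate}
\item it is feasible for $J$, and
\item for every $s\ge0$, the set $U=\{e\in V:\sigma_e\ge s\}$ satisfies $\sigma(U)=W_J(U)$.
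\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:opt}
A certified profile has the least energy among all feasible profiles, for every convex nondecreasing $P$.
\end{theorem}

The proof is in Appendix~\ref{app:structure}.

\section{Notation}\label{sec:notation}

\paragraph{Structuring the Homotopy}
We describe the homotopy abstractly, so that the description also covers contracted slots.
Levels range over $[0,\bar s]$, where $\bar s=1+\sum_jp_j/\min_e\ell_e$.

\begin{definition}[Two-Chain Instance]\label{def:chain}
There are \emph{left elements} $1,\dots,A$ with \emph{gains} $u_1,\dots,u_A$ and \emph{right elements} $1,\dots,B$ with gains $v_1,\dots,v_B$.
Each gain is a continuous, nonincreasing, piecewise affine function of the level, given as a sorted array of pieces.
There are also \emph{links} $(x_j,y_j,p_j)$, each joining a left element $x_j$ to a right element $y_j$ with weight $p_j>0$.

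A \emph{state} $(a,b)\in\{0,\dots,A\}\times\{0,\dots,B\}$ \emph{holds} the first $a$ left and the first $b$ right elements.
We call $a$ its \emph{row} and $b$ its \emph{column}.
Its value at level $s$ is
\[
\Phi_s(a,b)=\sum_{i\le a}u_i(s)+\sum_{i\le b}v_i(s)+\sum_{j:\,x_j\le a,\ y_j\le b}p_j .
\]
We require that $(A,B)$ maximizes $\Phi_0$ and that $(0,0)$ is the only maximizer of $\Phi_{\bar s}$.
\end{definition}

States are ordered componentwise.
Let $\beta(a,s)$ be the largest $b$ that maximizes $\Phi_s(a,b)$ in row $a$.

\begin{lemma}\label{lem:mono}
Every two-chain instance has the following properties.
\begin{enumerate}
\item $\Phi_s$ has a largest maximizer $z(s)$. Each element $e$ has a \emph{threshold} $h_e\in[0,\bar s)$ such that $z(s)$ holds $e$ if and only if $s\le h_e$.
\item $\beta(a,s)$ is nondecreasing in $a$, and nonincreasing and left-continuous in $s$. If $z(s)=(a,b)$, then $\beta(a,s)=b$.
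\end{enumerate}
\end{lemma}

We write $z(s^+)$ and $\beta(a,s^+)$ for the limits from the right.

\paragraph{Joining Two Sides}
Cut a run $V$ into nonempty runs $V_L$ and $V_R$.
Let $J$ be a set of jobs with windows in $V$.
Let $J_L$ and $J_R$ be those with windows in $V_L$ and in $V_R$, and call the others \emph{crossing}.
Let $\sigma^0$ consist of certified profiles for $J_L$ on $V_L$ and for $J_R$ on $V_R$.
Then $\sigma^0$ is certified for $J^0=J_L\cup J_R$, because both conditions add up over the two sides.

\begin{definition}[Merge Instance]\label{def:merge}
The left and right elements are the slots of $V_L$ and $V_R$, numbered away from the cut.
Slot $e$ has gain $w_e-\ell_e\max\{s,\sigma^0_e\}$.
For $e\in V_L$, the number $w_e$ is the work of the jobs in $J_L$ whose first slot is $e$.
For $e\in V_R$, it is the work of the jobs in $J_R$ whose last slot is $e$.
Each crossing job $j$ gives a link of weight $p_j$ between its first and its last slot.
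\end{definition}

We identify a state with the run $I$ of slots that it holds.

\begin{lemma}\label{lem:instance}
The merge instance is a two-chain instance, and
\begin{equation}\label{eq:excess}
\Phi_s(I)=W_J(I)-\sum_{e\in I}\ell_e\max\{s,\sigma^0_e\}.
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:structure}.

\section{Algorithm Description}\label{sec:alg}

We first explain how to find the thresholds of a two-chain instance, and then give the main recursion.
Appendices~\ref{app:runtime} and~\ref{app:correct} contain the runtime and correctness proofs.

\subsection{Keeping Track of Events}\label{sec:events}

\begin{definition}[Cell]
A \emph{cell} is an open range $(\alpha,\omega)$ of levels.
Its \emph{box} is the set of states between $z(\omega)=(a_1,b_1)$ and $z(\alpha^+)=(a_2,b_2)$.
Its elements are those with thresholds in $(\alpha,\omega)$, that is, those held by $(a_2,b_2)$ but not by $(a_1,b_1)$.
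Its links are those that join two of its elements.
Its \emph{size} is the number of its elements and links.
\end{definition}

Suppose a link has one end in the cell and its other end is held by $z(\omega)$.
We add its weight, as a stored offset, to the gain of the end in the cell.
Any other link outside the cell contributes the same amount to all states of the box.
So, on the box, the cell's own elements and links determine $\Phi_s$ up to a term that depends only on $s$.

A cell has two kinds of events.
\begin{itemize}
\item \textbf{Breakpoint:} An element of the cell together with a level in $(\alpha,\omega)$ at which two pieces of its gain meet.
Each element keeps two array indices that delimit these levels.
\item \textbf{Row Event:} A pair $(a,b)$ with $a_1\le a\le a_2$ and $\beta(a,\omega)<b\le\beta(a,\alpha^+)$.
Its \emph{level} is the largest $s$ with $\beta(a,s)\ge b$.
By Lemma~\ref{lem:mono}, this level lies in $(\alpha,\omega)$.
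\end{itemize}

\paragraph{Handling Events}
To \emph{split} a cell at a \emph{pivot} $s\in(\alpha,\omega)$, we compute $z(s)$ and $z(s^+)$.
The elements held by $z(s)$ but not by $z(s^+)$ have threshold $s$.
The other elements pass to the cells $(\alpha,s)$ and $(s,\omega)$.
Each element and each link passes to at most one of them.
Cells without elements are discarded.

The procedure \textsc{Thresholds} computes $z(0^+)$ and gives threshold $0$ to the elements that this state does not hold.
Starting from the cell $(0,\bar s)$, it then treats every cell by the first rule that applies:
\begin{enumerate}
\item If the cell has breakpoints, split at an approximate median of their levels.
\item If the cell has row events, split at an approximate median of their levels.
\item Read all thresholds of the cell off one upper envelope of lines.
\end{enumerate}
Lemmas~\ref{lem:break} and~\ref{lem:rows} specify these steps.

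\subsection{Main Algorithm}

Figure~\ref{fig:alg} shows the recursion.
We call it with all slots and all jobs, and then run EDF on the resulting profile.

\begin{figure}
\hrule
\begin{tabbing}
\quad\=\quad\=\kill
\textsc{Solve}$(V,J)$:\\
\>\textbf{if} $V=\{e\}$: \textbf{return} $\sigma_e=W_J(V)/\ell_e$\\
\>cut $V$ into runs $V_L,V_R$ whose numbers of slots differ by at most one\\
\>$\sigma^0:=$ \textsc{Solve}$(V_L,J_L)$ followed by \textsc{Solve}$(V_R,J_R)$\\
\>build the merge instance and apply \textsc{Compress} to it\\
\>$\tilde h:=$ \textsc{Thresholds} of the compressed instance\\
\>$h:=\textsc{Expand}(\tilde h)$\\
\>\textbf{return} $\sigma_e=\max\{\sigma^0_e,h_e\}$ for $e\in V$, and a list of $V$ sorted by $\sigma$
\end{tabbing}
\hrule
\caption{Computing a minimum-energy profile.}\label{fig:alg}
\end{figure}

\begin{description}
\item[\normalfont\textsc{Compress}:]
Let $\lambda=\lceil\log_2n\rceil$.
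Divide each chain into \emph{blocks}.
A new block starts at the first element, at every end of a link, and whenever the current block has reached $\lambda$ elements.

Consider a block $Q=(e_1,\dots,e_k)$, and let $f_1,\dots,f_k$ be the gains of its elements.
Define
\begin{equation}\label{eq:block}
G_k=f_k,\qquad G_i=f_i+\max\{0,G_{i+1}\}\quad(1\le i<k).
\end{equation}
Put $\Gamma_Q=G_1$ and $T_Q=f_1+\dots+f_k$.
Thus $\Gamma_Q(s)$ is the largest total gain of a nonempty prefix of $Q$.
The compressed instance has one element per block, and each link joins the blocks of its ends.
The gain of $Q$ is
\begin{equation}\label{eq:gain}
\Gamma_Q+T_{Q^-}-\Gamma_{Q^-},
\end{equation}
where $Q^-$ is the preceding block.
The last two terms are omitted for the first block of a chain.

\item[\normalfont\textsc{Expand}:]
For $2\le i\le k$, let $\theta_i$ be the largest $s\ge0$ with $G_i(s)\ge0$, or $0$ if there is none.
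Let $Q^+$ be the next block, with $\tilde h_{Q^+}=0$ if $Q$ is the last one.
Set
\begin{equation}\label{eq:expand}
h_{e_i}=\max\bigl\{\tilde h_{Q^+},\ \min\{\tilde h_Q,\theta_2,\dots,\theta_i\}\bigr\}\qquad(1\le i\le k).
\end{equation}
\end{description}

\appendix

\section{Proofs of the Structural Statements}\label{app:structure}

We write $(x)_+=\max\{x,0\}$.

\begin{proof}[of Theorem~\ref{thm:opt}]
Let $\sigma$ be certified and let $\sigma'$ be feasible.
For $s\ge0$ and $U=\{e:\sigma_e\ge s\}$,
\[
\sum_e\ell_e(\sigma'_e-s)_+\ \ge\ \sigma'(U)-s\sum_{e\in U}\ell_e\ \ge\ W_J(U)-s\sum_{e\in U}\ell_e\ =\ \sum_e\ell_e(\sigma_e-s)_+ .
\]
Interpolate $P$ linearly between $0$ and the finitely many speeds of $\sigma$ and $\sigma'$.
This shows that, on these speeds, $P(x)=P(0)+\sum_ic_i(x-s_i)_+$ with all $c_i,s_i\ge0$.
Summing the displayed inequalities with weights $c_i$ proves the claim.
\qed
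\end{proof}

\begin{proof}[of Lemma~\ref{lem:mono}]
Let $z,z'$ be states with join $z\vee z'$ and meet $z\wedge z'$.
A link counted by one of them is counted by the join, and a link counted by both is also counted by the meet.
Together with the monotonicity of the gains, this gives, for $s\le s'$,
\[
\Phi_s(z\vee z')-\Phi_s(z)\ \ge\ \Phi_s(z')-\Phi_s(z\wedge z')\ \ge\ \Phi_{s'}(z')-\Phi_{s'}(z\wedge z').
\]
If $z$ maximizes $\Phi_s$ and $z'$ maximizes $\Phi_{s'}$, the last term is nonnegative, so $z\vee z'$ maximizes $\Phi_s$.
The case $s=s'$ shows that $z(s)$ exists.
The general case shows that $z(s')\le z(s)$.

For $s>0$, the function $z(\cdot)$ is therefore constant just to the left of $s$.
Its value there is at least $z(s)$, and it maximizes $\Phi_s$ by continuity.
So it equals $z(s)$.
Since $z(0)=(A,B)$ and $z(\bar s)=(0,0)$, part~(a) follows.

For $b<b'$, the difference $\Phi_s(a,b')-\Phi_s(a,b)$ is nondecreasing in $a$ and nonincreasing in $s$.
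So if column $b'$ is at least as good as all smaller columns, it stays so when $a$ grows or $s$ falls.
This gives the monotonicity of $\beta$, and left-continuity follows as above.
The last claim holds because $z(s)$ is the largest maximizer.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:instance}]
A state $I$ contains the window of a job in $J_L$ exactly when it contains the first slot of that window.
For a job in $J_R$ it must contain the last slot, and for a crossing job it must contain both.
This proves~\eqref{eq:excess}.
The gains are continuous, nonincreasing, and piecewise affine.

At level $\bar s$, every nonempty state has negative value by the choice of $\bar s$.
At level $0$,
\[
\Phi_0(I)=W_{J\setminus J^0}(I)+\bigl(W_{J^0}(I)-\sigma^0(I)\bigr).
\]
The first term is largest for $I=V$.
As $\sigma^0$ is certified for $J^0$, the second term is never positive and vanishes for $I=V$.
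\qed
\end{proof}

\section{Runtime Analysis}\label{app:runtime}

We show that each subroutine returns the stated output, and we bound its cost.
Three standard routines are used.
\begin{itemize}
\item The median or weighted median of $k$ numbers can be found in $O(k)$ time~\cite{BFPRT,JM}.
\item Take $k$ affine functions listed by nonincreasing slope.
The usual stack scan for the upper envelope finds, in $O(k)$ time and for all $s$ at once, the last function that attains the maximum at $s$.
\item On a list $0,\dots,k$, any online sequence of $m$ deletions and queries for the first undeleted item at or after a given position takes $O(k+m)$ time.
This is the set union algorithm of Gabow and Tarjan~\cite{GT} on a path.
\end{itemize}

\subsection{Testing a Level}

Fix a cell $(\alpha,\omega)$ of size $\mu\ge1$ with box corners $(a_1,b_1)$ and $(a_2,b_2)$.
By Lemma~\ref{lem:mono}, for $s\in(\alpha,\omega]$ the state $z(s)$ lies in the box, and
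\begin{equation}\label{eq:confine}
b_1=\beta(a_1,\omega)\le\beta(a,s)\le\beta(a_2,\alpha^+)=b_2\qquad(a_1\le a\le a_2).
\end{equation}
So restricting to the box changes neither $z(s)$ nor $\beta(a,s)$ in these rows.

\begin{lemma}\label{lem:test}
Suppose the piece containing $s\in(\alpha,\omega]$ is known for each gain of the cell.
Then $z(s)$ and all $\beta(a,s)$ with $a_1\le a\le a_2$ can be computed in $O(\mu)$ time.
The same holds at $s^+$ for $s\in[\alpha,\omega)$, given the pieces just right of $s$.
\end{lemma}

\begin{proof}
Bucket the links by their left ends and sweep the rows upwards.
For a column $b$ of the box, let $Y_b$ be the part of its value in the current row that comes from right gains and links.
When the sweep reaches row $x_j$, link $j$ adds $p_j$ to all $Y_b$ with $b\ge y_j$.

Call $b$ \emph{alive} if $Y_b>Y_{b'}$ for all $b'>b$.
The first alive column is the largest maximizer in the row, and the last column is always alive.
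A dead column stays dead, since an update adds at least as much to later columns.
We store a linked list of the alive columns, the value of the first one, and the positive gaps between consecutive ones.
One scan from the right initializes these data.

To process link $j$, find the first alive column $b'\ge y_j$.
If $b'$ heads the list, add $p_j$ to the stored value.
Otherwise subtract $p_j$ from the gap before $b'$.
While there is a gap before $b'$ and it is not positive, delete the predecessor of $b'$.
On each deletion, add this gap to the preceding gap, or subtract it from the stored value if the deleted column headed the list.
Each column is deleted at most once, so the sweep takes $O(\mu)$ time.

We obtain $\beta(a,s)$ and, after adding the left gains, the maximum value of every row.
The last row with the greatest maximum gives $z(s)$.

The procedure only adds, subtracts, and compares values.
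To run it at $s^+$, represent each value by the pair (value at $s$, right slope) and compare pairs lexicographically.
The comparisons then have the same outcomes as at $s+\varepsilon$ for all small $\varepsilon>0$.
\qed
\end{proof}

Applied to the whole grid, the same sweep computes $z(0^+)$ in linear time.
Once the pieces at a pivot are known, a split takes $O(\mu)$ time, including the update of links and offsets.

\subsection{Bounding the Number of Splits}

\begin{lemma}\label{lem:break}
If a cell of size $\mu$ has $k>0$ breakpoints, one can find in $O(\mu)$ time a pivot such that each new cell has at most $3k/4$ breakpoints.
Locating the pivot in all gains of the cell takes $O(\mu+k')$ time, where $k'$ is the number of breakpoints that pass to neither new cell.
\end{lemma}

\begin{proof}
For each element with breakpoints in the cell, read off their median level and weight it by their number.
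Let $s$ be the weighted median of these levels.
The elements whose median is at most $s$ have total weight at least $k/2$, and at least half of their breakpoints are at most $s$.
So at least $k/4$ breakpoints are at most $s$.
Symmetrically, at least $k/4$ are at least $s$.

Suppose an element has $k_<$ breakpoints in $(\alpha,s)$ and $k_>$ in $(s,\omega)$.
Scanning its array alternately from both ends of the range locates $s$ in $O(1+\min\{k_<,k_>\})$ time.
The element passes to at most one new cell, so it loses at least $\min\{k_<,k_>\}$ breakpoints.
\qed
\end{proof}

\begin{lemma}\label{lem:rows}
Consider a cell of size $\mu$ with no breakpoints and with $D$ row events.
In $O(\mu)$ time one can compute $D$ and
\begin{enumerate}
\item if $D=0$, find the thresholds of all elements of the cell;
\item if $D>0$, find a pivot such that each new cell has at most $11D/16$ row events.
\end{enumerate}
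\end{lemma}

\begin{proof}
All gains of the cell are affine on $[\alpha,\omega]$.
Lemma~\ref{lem:test} gives $\beta(a,\omega)$ and $\beta(a,\alpha^+)$ for all rows of the box, and hence $D$.
Below, values are taken relative to the state $(a_1,b_1)$.

Suppose $D=0$.
Then $\beta(a,s)$ has the same value $\beta_a$ for all $s\in(\alpha,\omega)$.
So $z(s)$ is the last state $(a,\beta_a)$ that maximizes $\Phi_s(a,\beta_a)$.
These states form an increasing sequence, so their values are affine functions with nonincreasing slopes.
Link $j$ is counted from the first row with $a\ge x_j$ and $\beta_a\ge y_j$ onwards.
Prefix sums therefore give all these functions in $O(\mu)$ time.
Their upper envelope gives $z(s)$ on the whole range, and thus all thresholds.

Suppose $D>0$.
Put $q=b_2-b_1\ge1$ and $g=\max\{1,\lfloor D/(16q)\rfloor\}$.
Divide the rows of the box into consecutive groups of $g$, with the last group possibly incomplete.
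\emph{Sample} the last row of each complete group.
For every nondecreasing function $f$ from these rows to $[0,q]$,
\[
\Bigl|\,g\sum_{a\text{ sampled}}f(a)-\sum_{a=a_1}^{a_2}f(a)\Bigr|\le gq .
\]
Indeed, a complete group contributes between $0$ and $g$ times the growth of $f$ within it.
So the complete groups together contribute a number in $[0,gq]$.
The incomplete group contributes a number in $[-gq,0]$.

For a subrange $(\alpha',\omega')$, let $D'$ count the cell's row events with levels in it, and let $\hat D'$ count those among them in sampled rows.
Row $a$ has $\beta(a,\alpha'^+)-\beta(a,\omega')$ such events.
By~\eqref{eq:confine}, we may apply the estimate to $\beta(\cdot,\alpha'^+)-b_1$ and to $\beta(\cdot,\omega')-b_1$.
This yields
\begin{equation}\label{eq:sample}
|g\hat D'-D'|\le D/8 .
\end{equation}
Here we used that the left side is zero if $g=1$, and that $2gq\le D/8$ otherwise.
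In particular, the number $\hat D$ of all sampled events satisfies $7D/8\le g\hat D\le9D/8$.
Since $g\ge D/(32q)$, we have $1\le\hat D\le36q$.

We now compute the levels of the sampled events.
Sweep the rows and maintain, for each column $b$, the weight of the links with $y_j=b$ whose left ends have been reached.
In a sampled row $a$, this gives each difference $\Phi_s(a,b)-\Phi_s(a,b-1)$ as an affine function in constant time.
The upper envelope of the columns $\beta(a,\omega),\dots,\beta(a,\alpha^+)$ then gives the levels of all events of the row.
The total time is $O(\mu+\hat D)=O(\mu)$.

Let the pivot $s$ be the median of these levels.
Each of the ranges $(\alpha,s)$ and $(s,\omega)$ contains at most $\hat D/2$ of them.
By~\eqref{eq:sample}, it contains at most $g\hat D/2+D/8\le11D/16$ of the cell's row events.
The rows of a new cell are rows of the old one, so all its row events are among these.
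\qed
\end{proof}

\begin{lemma}\label{lem:thresholds}
Consider a two-chain instance with $M\ge2$ elements and links, whose gains have $K$ pieces in total.
\textsc{Thresholds} computes all thresholds in $O(K+M\log(M+K))$ time and $O(M+K)$ space.
\end{lemma}

\begin{proof}
Follow any branch of the recursion.
By Lemma~\ref{lem:break}, no breakpoints remain after $O(\log(M+K))$ splits, and none appear later.
At that point there are at most $(A+1)B\le M^2$ row events.
By Lemma~\ref{lem:rows}, the branch ends after $O(\log M)$ further splits.

The cells of one depth have disjoint sets of elements and links.
So each depth costs $O(M)$, apart from the scans in Lemma~\ref{lem:break}.
These cost $O(K)$ more in total, because each breakpoint is lost only once.
Processing the cells depth by depth needs linear space.
\qed
\end{proof}

\subsection{Bounding the Cost of a Merge}

Before the recursion starts, we tabulate the highest set bit of every positive $\lambda$-bit integer.
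As $2^\lambda<2n$, this takes $O(n)$ time and space.

\begin{lemma}\label{lem:block}
Let $Q$ be a block of $k$ slots, and suppose their order by $\sigma^0$ is known.
Then $\theta_2,\dots,\theta_k$ and sorted arrays of the $O(k)$ pieces of $\Gamma_Q$ and $T_Q$ can be computed in $O(k)$ time.
\end{lemma}

\begin{proof}
We store a function of $s\ge0$ in the form
\[
c_0+c_1s+\sum_{(t,\delta)}\delta\,(t-s)_+ ,
\]
that is, as an \emph{affine part} and a collection of \emph{kinks} $(t,\delta)$ with $t\ge0$.
To the right of all kinks, the function equals its affine part.
The gain of slot $e$ has affine part $w_e-\ell_es$ and the single kink $(\sigma^0_e,-\ell_e)$, which we call a \emph{slot kink}.
We evaluate~\eqref{eq:block} for $i=k,\dots,1$.
Adding a gain changes the affine part and inserts one slot kink.

To pass from $G_i$ to $\max\{0,G_i\}$, note that $G_i$ is nonincreasing and tends to $-\infty$.
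While there is a kink and the function is negative at the rightmost kink $(t,\delta)$, remove that kink and add $\delta(t-s)$ to the affine part.
This leaves the function unchanged on $[0,t]$, and $G_i$ is negative from $t$ on.
When the loop stops, let $t_0$ be the position of the rightmost kink, or $0$ if there is none.
There are two cases.
\begin{itemize}
\item The value at $t_0$ is negative.
Then no kink is left and $G_i(0)<0$.
We set $\theta_i=0$ and store the zero function.
\item The value at $t_0$ is nonnegative.
The affine part agrees with $G_i$ from $t_0$ up to the last removed kink, where it is negative.
If no kink was removed, it agrees with $G_i$ on all of $[t_0,\infty)$.
In both situations $c_1<0$ and $\theta_i=-c_0/c_1\ge t_0$.
We insert the kink $(\theta_i,-c_1)$ and set the affine part to zero.
The stored function now equals $G_i$ on $[0,\theta_i]$ and vanishes beyond, as required.
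\end{itemize}

There are at most $2k$ insertions, and hence at most $2k$ removals.
A kink at $\theta_i$ is rightmost when it is inserted, so these kinks can be kept on a stack.
The slot kinks present are recorded in a word of $k\le\lambda$ bits, indexed by rank in the given order.
The table returns the rightmost one.
Thus each operation takes constant time.

Finally, merge the stack with the remaining slot kinks and scan them from the right to list the pieces of $\Gamma_Q=G_1$.
The pieces of $T_Q$ come from a scan of all slot kinks.
\qed
\end{proof}

\begin{lemma}\label{lem:mergecost}
Consider a merge instance with $N$ slots and $c$ links, and suppose $V_L$ and $V_R$ are given sorted by $\sigma^0$.
Then \textsc{Compress}, \textsc{Thresholds}, and \textsc{Expand} compute its thresholds in $O(N+(1+c)\log n)$ time.
\end{lemma}

\begin{proof}
The function $\Gamma_Q$ is a maximum of nonincreasing functions.
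The function $T_Q-\Gamma_Q$ is the minimum total gain of a proper, possibly empty, suffix of $Q$, so it is nonincreasing as well.
Hence the gains~\eqref{eq:gain} are continuous, nonincreasing, and piecewise affine.

Summing~\eqref{eq:gain} up to a block $Q$ gives $\Gamma_Q$ plus the sum of $T_{Q'}$ over all earlier blocks $Q'$.
This is the largest total gain of a prefix of the chain that ends in $Q$.
Only the first element of a block can be the end of a link.
So whether a link is counted depends only on the blocks in which the two prefixes end.
Therefore the value of a compressed state is the maximum of $\Phi_s$ over the original states that end in the corresponding blocks, with empty prefixes corresponding to empty prefixes.

It follows that the compressed instance meets the requirements of Definition~\ref{def:chain}.
It also follows that its largest maximizer consists of the blocks that $z(s)$ meets.
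Within the last such block of a chain, $z(s)$ holds the longest nonempty prefix of maximum gain.
By~\eqref{eq:block}, this prefix contains $e_i$ if and only if $G_2(s),\dots,G_i(s)$ are all nonnegative.
So, for $s>0$, the state $z(s)$ holds $e_i$ if and only if $s\le\tilde h_{Q^+}$ or $s\le\min\{\tilde h_Q,\theta_2,\dots,\theta_i\}$.
This proves~\eqref{eq:expand}.

One pass over the two sorted lists gives the order within every block.
By Lemma~\ref{lem:block}, and by merging sorted arrays, \textsc{Compress} takes $O(N+c)$ time.
\textsc{Expand} takes $O(N)$ time with running minima.
The compressed instance has $M=O(1+c+N/\lambda)$ elements and links and $K=O(N)$ pieces.
By Lemma~\ref{lem:thresholds}, its thresholds cost $O(N+M\log n)=O(N+(1+c)\log n)$.
\qed
\end{proof}

\begin{theorem}\label{thm:runtime}
The algorithm takes $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
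Sorting the endpoints and the final EDF pass take $O(n\log n)$ time.
By Theorem~\ref{thm:correct} below, every recursive call returns a certified profile, so Lemma~\ref{lem:mergecost} applies to every merge.

Consider a call with $N\ge2$ slots, job set $J$, and $c$ crossing jobs.
Dividing $J$ and building the merge instance takes $O(N+|J|)$ time.
It remains to sort $V$ by the new speeds.
The slots with $\sigma^0_e\ge h_e$ keep their order from the two recursive calls.
On each side, the other slots are sorted by position, since thresholds are nonincreasing along a chain.
Merging these four lists takes $O(N)$ time.
So the call costs $O(N+|J|+(1+c)\log n)$, excluding its recursive calls.
A call with one slot costs $O(1+|J|)$.

The recursion has depth $O(\log n)$.
At each depth, the terms $N+|J|$ sum to $O(n)$.
There are $O(n)$ calls, and each job is crossing in at most one of them.
The total time is therefore $O(n\log n)$.

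The jobs can be partitioned in place, the profiles that await a merge cover disjoint runs, and a merge uses $O(N+c)$ working space.
\qed
\end{proof}

\section{Algorithm Correctness}\label{app:correct}

It remains to show that the homotopy restores feasibility without creating spare capacity.

\begin{lemma}\label{lem:join}
Let $h$ be the thresholds of a merge instance.
Then the profile $\sigma_e=\max\{\sigma^0_e,h_e\}$ is certified for $J$.
\end{lemma}

\begin{proof}
Let $t_1>\dots>t_m\ge0$ be the distinct thresholds.
Put $I_0=\emptyset$ and $I_i=\{e:h_e\ge t_i\}$, so that $I_m=V$.
By Lemma~\ref{lem:mono}, $I_i=z(t_i)$ and $I_{i-1}=z(t_i^+)$.
By continuity, both states maximize $\Phi_{t_i}$.
For $e\in I_i\setminus I_{i-1}$ we have $\max\{t_i,\sigma^0_e\}=\sigma_e$.
Hence, by~\eqref{eq:excess}, every state $X$ with $I_{i-1}\subseteq X\subseteq I_i$ satisfies
\begin{equation}\label{eq:step}
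W_J(X)-W_J(I_{i-1})\le\sigma(X\setminus I_{i-1}),
\end{equation}
with equality for $X=I_i$.
Summing these equalities gives
\begin{equation}\label{eq:tight}
W_J(I_i)=\sigma(I_i)\qquad(0\le i\le m).
\end{equation}

\emph{Feasibility.}
A run within $V_L$ or within $V_R$ encloses no crossing job, so it has enough capacity already under $\sigma^0\le\sigma$.
Any other run $I$ is a state.
So is $X_i=(I\cap I_i)\cup I_{i-1}$.
Take a job whose window lies in $I$, and let $i$ be the least index such that the window lies in $I_i$.
Then the window lies in $X_i$ but not in $I_{i-1}$.
Thus~\eqref{eq:step} yields
\[
W_J(I)\le\sum_{i=1}^m\bigl(W_J(X_i)-W_J(I_{i-1})\bigr)\le\sum_{i=1}^m\sigma\bigl(I\cap(I_i\setminus I_{i-1})\bigr)=\sigma(I).
\]

\emph{Tightness.}
Fix $s\ge0$.
The set $U=\{e:\sigma_e\ge s\}$ is the union of $U^0=\{e:\sigma^0_e\ge s\}$ and $H=\{e:h_e\ge s\}$, and $H$ is one of the sets $I_i$.
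Count first the jobs of $J$ enclosed by $H$, and then the jobs of $J^0$ enclosed by $U^0$ but not by $H$.
This gives
\begin{align*}
W_J(U)&\ge W_J(H)+W_{J^0}(U^0)-W_{J^0}(U^0\cap H)\\
&\ge\sigma(H)+\sigma^0(U^0)-\sigma^0(U^0\cap H)\\
&=\sigma(H)+\sigma^0(U^0\setminus H)=\sigma(U).
\end{align*}
The second line uses~\eqref{eq:tight} and that $\sigma^0$ is certified for $J^0$.
The last equality holds because $h_e<s\le\sigma^0_e$ on $U^0\setminus H$.
The reverse inequality is feasibility.
\qed
\end{proof}

\begin{theorem}\label{thm:correct}
\textsc{Solve}$(V,J)$ returns a profile that is certified for $J$.
\end{theorem}

\begin{proof}
We use induction on the number of slots.
The claim is immediate for one slot.
Otherwise, the two recursive calls return certified profiles, so the merge instance is well defined.
By Lemma~\ref{lem:mergecost}, the vector $h$ consists of its thresholds.
Lemma~\ref{lem:join} completes the induction.
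\qed
\end{proof}

Theorems~\ref{thm:opt}, \ref{thm:runtime}, and~\ref{thm:correct} prove the upper bound in Theorem~\ref{thm:main}.

\section{A Matching Lower Bound}\label{app:lower}

Ben-Or~\cite{BO} proved that an algebraic computation tree deciding membership in a set $Z\subseteq\mathbb R^n$ with $C$ connected components has depth at least $c\log C-c'n$, for absolute constants $c,c'>0$.
Take
\[
Z=\{x\in\mathbb R^n:|x_i-x_j|\ge1\text{ for all }i\ne j\}.
\]
This set has $n!$ components, one for each ordering of the coordinates.

Given $x$, create $n$ jobs of unit work with windows $[x_i,x_i+1]$, and let $P(s)=s^2$.
Let $L\le n$ be the length of the union of the windows.
By the Cauchy--Schwarz inequality, every valid schedule uses energy at least $n^2/L$.
If $x\in Z$, then $L=n$, and running every job at speed $1$ uses energy exactly $n$.
If $x\notin Z$, then $L<n$, and the minimum energy exceeds $n$.
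So the minimum energy decides membership in $Z$, and computing it needs depth $\Omega(n\log n)$.

Our algorithm touches real numbers only through arithmetic and comparisons.
For each $n$ it therefore unfolds into an algebraic computation tree of depth $O(n\log n)$, and the two bounds match in this model.
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
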